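# Study of the Mode-Coupling Scaling Laws and of Their Range of Validity by a Maximum Principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schematic fits of the light scattering spectra of salol and CKN led Krakoviack, Alba-Simionesco and Krauzman to conclude that the universal laws of mode-coupling theory hold only very near the transition. Estimates of this range rest on numerical solutions or on expansions whose form is assumed. We derive the laws from the overdamped equations of motion, with error bounds and without any ansatz, for any finite number of coupled correlators. We prove the reduction theorem, the critical and von Schweidler laws, both scaling laws, and the power-law divergence of both time scales. For schematic models at a distance $\varepsilon$ from the transition, the relative error is $O(\sqrt\varepsilon)$ for the shape of the $\beta$-relaxation and $O(\varepsilon)$ for the $\alpha$-relaxation of the driving correlator. The first order is optimal in the model used for salol and CKN.

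## 1. Introduction

A supercooled liquid relaxes in two steps: its correlation functions first decay to a plateau, and leave it only much later. Mode-coupling theory (MCT) attributes this behavior to a bifurcation in a set of nonlinear integrodifferential equations [1]. Near the bifurcation, Götze [2] obtained two power laws, two scaling laws and two diverging times, whose exponents are all fixed by one parameter $\lambda$.

Most experimental tests rely on these laws, so one needs to know how accurately the solutions obey them. Krakoviack, Alba-Simionesco and Krauzman [3] studied this question numerically with a two-correlator model, and found a very narrow domain of validity. The most precise analytical answer is the calculation of the leading corrections by Franosch, Fuchs, Götze, Mayr and Singh [4]. It is a formal expansion: the power laws are assumed, the time windows are joined by matching, and the remainder is not bounded. To our knowledge, even the leading laws have not been proved.

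In this paper, we prove them for overdamped dynamics, at the transition and on its liquid side, with errors that are uniform in time and in the distance to the transition. Section 2 summarizes the earlier results and section 3 recalls the theory. The models and the main theorem are given in section 4, and the proof in section 5. Section 6 applies the theorem to the model of ref. [3], and section 7 concludes.

## 2. Numerical support and earlier results

Three observations of ref. [3] motivate our study:

- In the $F_{12}$-model with $\lambda=0.7$, a fit to the scaling equation no longer returns $\lambda$ when the relative distance to the transition exceeds about $0.005$.
- The contributions of the two correlators to the spectra have their minima at different frequencies.
- On cooling, the fitted vertices approach the transition line and do not cross it.

Later work confirmed that corrections to scaling hinder the determination of $\lambda$ [5] and lower the apparent critical exponent of CKN [6]. Table 1 gives the status of the theory on which these analyses rely.

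**Table 1.** Earlier results on the solutions of the MCT equations.

| Result | Status | Refs. |
|---|---|---|
| Existence, uniqueness, long-time limit | proved | [7–10] |
| Complete monotonicity in the overdamped case | proved | [8, 9] |
| Critical law for one value, $\lambda=0.684\ldots$, in a modified $F_{12}$-model with a singular initial condition | exact solution | [11] |
| Critical law in general | regular variation assumed | [2, 11] |
| Reduction theorem, scaling laws, corrections | formal expansions | [2, 4, 12, 13] |

## 3. Mode-coupling theory for overdamped dynamics

We consider finitely many correlators obeying

$$\tau_q\dot\phi_q+\phi_q+m_q*\dot\phi_q=0,\qquad \phi_q(0)=1,\qquad m_q=(1-\varepsilon)F_q(\phi).\tag{3.1}$$

Here $*$ is the convolution on $[0,t]$, $\tau_q>0$, and the $F_q$ are polynomials with nonnegative coefficients. The transition is at $\varepsilon=0$, so that $\varepsilon\ge0$ is the distance used in ref. [3]. Dots denote time derivatives and primes derivatives with respect to $\phi$. We set

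$$\Delta_q(\phi)=\phi_q-(1-\varepsilon)(1-\phi_q)F_q(\phi).$$

We use the following results of Götze and Sjögren [8]. Eq. (3.1) has a unique solution for all $t\ge0$, which depends smoothly on the vertices on bounded time intervals. Each $\phi_q$ is completely monotone, i.e. a positive superposition of decaying exponentials. The long-time limit is the largest zero of $\Delta$ in the unit cube.

It follows that $\rho_q=-\dot\phi_q$ and $\mu_q=-\dot m_q$ are completely monotone. In particular they are decreasing, convex and log-convex.

The formal theory [2] leads to the scaling equation

$$-1+\lambda G^2=\frac{d}{dt}(G*G)\tag{3.2}$$

and to exponents $0<a<1/2$, $b>0$ and $\gamma$ defined by

$$\Lambda(a)=\Lambda(-b)=\lambda,\qquad \Lambda(\nu)=\frac{\Gamma(1-\nu)^2}{\Gamma(1-2\nu)},\qquad \gamma=\frac1{2a}+\frac1{2b}.\tag{3.3}$$

## 4. Model and method

Let $f$ be the long-time limit at $\varepsilon=0$. Let $\Delta_c'$ and $\Delta_c''$ be the derivatives of $\Delta$ at $\phi=f$, $\varepsilon=0$. We make three assumptions, which describe a generic B-type transition.

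- The $F_q$ are nonconstant and depend only on a set of *driving* correlators, which contains $\phi_0$. The matrix $F'(f)$ restricted to this set is irreducible. Any remaining correlators are called *probes*.
- All $f_q$ are positive. The matrix $\Delta_c'$ has a right null vector $e$ with positive components, and a left null vector $\hat e$ that is positive on the driving set and zero elsewhere. We normalize them by $\hat e\cdot f=1$ and $\sum_q\hat e_qe_q^2/(1-f_q)^2=1$.
- The exponent parameter $\lambda=\frac12\sum_q\hat e_q(1-f_q)F_q''(f)[e,e]$ lies in $(0,1)$.

By the Perron–Frobenius theorem, $e$ spans the kernel of $\Delta_c'$. The definitions also give

$$(F'(f)e)_q=\frac{e_q}{(1-f_q)^2},\qquad \tfrac12\,\hat e\cdot\Delta_c''[e,e]=1-\lambda.\tag{4.1}$$

The model of ref. [3], without its inertial terms, has one driving correlator with $m_0=v_1\phi_0+v_2\phi_0^2$ and one probe with $m_1=rm_0$. The assumptions also cover wave-vector dependent equations on a finite grid, when the couplings are irreducible.

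We measure the deviation from the plateau by

$$g=\frac{\phi_0-f_0}{e_0},\qquad N=\sqrt{g^2+\varepsilon},\qquad R=N+\frac{\varepsilon}{N^2}.$$

The times $t_\beta$ and $t_\alpha$ are defined by $g(t_\beta)=0$ and $g(t_\alpha)=-\delta$, where $\delta$ is a small constant. The *window* is $1\le t\le Xt_\alpha$, with $X\ge1$ arbitrary but fixed. For $\varepsilon=0$ both times are infinite. The symbols $O$, $\lesssim$ and $\asymp$ (bounded ratio in both directions) involve constants independent of $t$ and $\varepsilon$.

**Theorem.** *For $\delta$ and then $\varepsilon$ small enough, the following statements hold, with positive constants $A,B,c_\beta,c_\alpha$.*

*(a) Reduction theorem. In the window, $\phi_q=f_q+e_qg+O(N^2)$ and $-t\dot g\asymp N$.*

*(b) Power laws. In the window,*

$$\frac{g}{-t\dot g}=\begin{cases}1/a+O(R),&t\le t_\beta,\\ -1/b+O(R),&t\ge t_\beta.\end{cases}\tag{4.2}$$

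*At $\varepsilon=0$, $\phi_q=f_q+e_qAt^{-a}+O(t^{-2a})$.*

*(c) First scaling law. Eq. (3.2) has a unique smooth decreasing solution with $G(\hat t)=A\hat t^{-a}+O(\hat t^{a})$ at short times. At long times, $G(\hat t)=-B\hat t^{\,b}+O(\hat t^{-b})$. Whenever $|g|\le\delta$,*

$$\phi_q(t)=f_q+e_q\sqrt\varepsilon\,G(\varepsilon^{1/2a}t)+O(N^2+\varepsilon^{1/3}N).\tag{4.3}$$

*Moreover $t_\beta=c_\beta\,\varepsilon^{-1/2a}[1+O(\varepsilon^{1/3})]$.*

*(d) Second scaling law. There are functions $\Phi_q$, with $\Phi_q(\hat t)=f_q-e_qB\hat t^{\,b}+O(\hat t^{2b})$ at short times, such that on compact subsets of $\hat t>0$*

$$\phi_q(\varepsilon^{-\gamma}\hat t)=\Phi_q(\hat t)+O(\varepsilon^{1/3}|\ln\varepsilon|).\tag{4.4}$$

*Moreover $t_\alpha=c_\alpha\,\varepsilon^{-\gamma}[1+O(\varepsilon^{1/3}|\ln\varepsilon|)]$.*

*(e) Schematic models. If $\phi_0$ is the only driving correlator, then*

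$$\phi_q(t)=f_q+e_q\sqrt\varepsilon\,G(c_\beta t/t_\beta)+O(N^2)\qquad\text{for }|g|\le\delta,\tag{4.5}$$

$$\phi_0(t)=\Phi_0(c_\alpha t/t_\alpha)+O(\varepsilon)\qquad\text{for }t\asymp t_\alpha.\tag{4.6}$$

Part (e) is the form relevant to a fit, where the time scale is adjusted at each temperature.

The proof has three steps:

1. We determine the size of the decay rate and reduce (3.1) to a scalar equation.
2. A maximum principle shows that the local exponent of $g$ is nearly constant on each side of the plateau. The scalar equation then fixes its value.
3. We estimate $\partial_\varepsilon\phi$ and integrate it from $\varepsilon=0$. This constructs the master functions and replaces the matching argument.

Two classical ideas enter the last two steps. One is the division of a linear equation by a positive solution (Doob's transform). The other is the sign of a fractional derivative at an extremum [14].

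## 5. Analytical results

We write $\rho=-\dot g$, $u=t\rho$, $u_q=t\rho_q$ and $D=t\,d/dt$. The vector with components $u_q$ is $\mathbf u$. We decompose

$$x=\phi-f=eg+y,\qquad y_0=0,$$

so that $|y|\lesssim|\Delta_c'y|$. We also introduce the symmetric bracket

$$\langle\psi,\tilde\psi\rangle(t)=\iint_{s,s'<t<s+s'}\psi(s)\tilde\psi(s')\,ds\,ds'.$$

It satisfies

$$\langle\psi,\dot w\rangle=\int_0^t\psi(t-s)[w(t)-w(s)]\,ds,\qquad \frac d{dt}(w*w)=w^2-\langle\dot w,\dot w\rangle.\tag{5.1}$$

The second identity extends by truncation to monotone $w$ with an integrable power singularity at the origin. Eq. (3.1) and its time derivative read

$$\Delta_q(\phi)=\tau_q\rho_q+\langle\mu_q,\rho_q\rangle,\tag{5.2}$$

$$\tau_q\dot\rho_q+(1+m_q(0))\rho_q=\mu_q*\rho_q.\tag{5.3}$$

### 5.1 Decay rate and reduction theorem

We show that, in the window,

$$\rho_q\asymp\mu_q\asymp\rho,\quad |y|\lesssim N^2,\quad t|\dot\rho|\lesssim\rho,\quad u\asymp N,\quad \int_0^tN^n\lesssim tN^n\ \ (n=1,2).\tag{5.4}$$

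We first treat the driving correlators for $t\le t_\alpha$, allowing for the moment $t_\alpha=\infty$.

*Comparison of the rates.* By (5.3), $\rho_q\asymp1$ on bounded time intervals, so $1-\phi_q\gtrsim1$ for $t\ge1$. Since $\rho_q$ and $\mu_q$ decrease, (5.3) also gives $(1+m_q(0))\rho_q\ge(1-\phi_q)\mu_q$. As long as $\phi\ge f/2$, we thus have $\rho_q\gtrsim\mu_q\gtrsim\rho_k$ whenever $F_q$ depends on $\phi_k$. Irreducibility yields $\rho_q\asymp\mu_q\asymp\rho$.

Take $\delta$ small, with $\delta<g(1)$. Choose $T_0\ge1$ such that $0<x_q(T_0)<\delta$ at $\varepsilon=0$; this persists for small $\varepsilon$. Because $\rho_q\lesssim\rho$, we have $|x|\lesssim\delta$ on $[T_0,t_\alpha]$, with a constant independent of $\delta$. The condition $\phi\ge f/2$ therefore holds up to $t_\alpha$.

*Transverse part.* By (5.2), every $\Delta_q$ is comparable to $I=\rho+\langle\rho,\rho\rangle$. Taylor's formula gives

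$$\Delta(\phi)=\varepsilon f+\Delta_c'y+\tfrac12\Delta_c''[x,x]+O(|x|^3+\varepsilon|x|).\tag{5.5}$$

Projecting on $\hat e$ gives $I\lesssim|x|^2+\varepsilon$, and then (5.5) gives $|y|\lesssim|x|^2+\varepsilon$. For small $\delta$ and $t\ge T_0$ this implies $|x|\lesssim N$ and $|y|\lesssim N^2$. By (4.1),

$$\hat e\cdot\Delta=\varepsilon+(1-\lambda)g^2+O(N^3),\tag{5.6}$$

so $I\asymp N^2$. On $[0,T_0]$ these bounds are immediate, since $N\asymp I\asymp1$ there.

*Regularity of the rate.* Split the convolution in (5.3) at $t/2$. Use $\mu_q(t-s)\ge\mu_q(t)$ and $\rho_q(t-s)\ge\rho_q(t)+s|\dot\rho_q(t)|$. This gives

$$|\dot\rho_q|\Big(\tau_q+\int_0^{t/2}s\mu_q\,ds\Big)\le\sum_k\Delta'_{qk}(\phi)\rho_k+[m_q(t/2)-m_q(t)]\rho_q+[\phi_q(t/2)-\phi_q(t)]\mu_q.$$

Let $J=1+\int_0^tu$. Since $\rho$ decreases, $J(t)\le4J(t/2)$ and $t^2\rho\le2J$. We project on $\hat e$, use $\hat e\cdot\Delta'(\phi)=O(N)$, and keep only $q=0$ on the left:

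$$|\dot\rho|\,J\lesssim\rho\,[N+t\rho(t/2)].\tag{5.7}$$

In the bracket, at least one of $s,s'$ exceeds $t/2$. Together with monotonicity, this shows

$$\rho(t)J\le I\le2\rho(t/2)J.$$

Both $N$ and $t\rho(t/2)$ are therefore $O(J/t)$, and (5.7) gives $t|\dot\rho|\lesssim\rho$. It follows that $\rho(t/2)\asymp\rho(t)$, $N^2\asymp\rho J$ and $u\lesssim N$.

Now put $p=t^2\rho/J$. Eq. (5.7) becomes $t|\dot\rho|/\rho\le C\sqrt p$, so

$$D\ln p=2-\frac{t|\dot\rho|}{\rho}-p\ge2-C\sqrt p-p.$$

Thus $p$ increases whenever it is small. As $p(1)\asymp1$, we have $p\asymp1$ for $t\ge1$. This proves $u\asymp N$ and $\int_0^tN\asymp J\asymp tN$. It also shows that $N(s)\asymp N(t)$ for $t/2\le s\le t$, and that $t_\alpha$ is finite when $\varepsilon>0$.

*Mean square.* Let $n_q=m_q-F_q(f)$ and $Q_q=F_q(\phi)-F_q(f)-F_q'(f)x$. Integrating (3.1) in time and projecting on $\hat e$ cancels the linear terms:

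$$\sum_q\hat e_q\Big[\tau_q(1-\phi_q)+(1-f_q)\int_0^tQ_q\Big]=\sum_q\hat e_q\,n_q*x_q+O(\varepsilon t).$$

The first term on the left is $\gtrsim1$. Before $T_0$ we have $x\ge0$, hence $Q_q\ge0$. After $T_0$ the projected integrand is $\lambda g^2+O(N^3)\ge\lambda g^2/2-C\varepsilon$. Consequently

$$\int_0^tN^2\lesssim N*N+\varepsilon t\lesssim N\int_0^tN+\varepsilon t\lesssim tN^2.$$

*Probes.* The first argument above gives $\rho_q\gtrsim\mu_q\asymp\rho$. For the upper bound, solve (5.3) as

$$\rho_q=\sum_{n\ge0}\eta^{*(n+1)}*\mu_q^{*n},\qquad \eta(t)=\tau_q^{-1}e^{-(1+m_q(0))t/\tau_q}.$$

Both $\eta$ and $\mu_q$ are $O(\rho)$, since $\rho$ decays at most as a power. In the $n$th term, one of the $2n+1$ arguments is at least $t/(2n+1)$. Bounding this factor and integrating the others, the term is

$$\lesssim(2n+1)^C\Big(\frac{m_q(0)}{1+m_q(0)}\Big)^n\rho(t).$$

Hence $\rho_q\lesssim\rho$ and $\Delta_q=O(N^2)$. The identity $\phi_q=(m_q+\Delta_q)/(1+m_q)$ gives $x_q=O(N)$, and (5.5) gives $y_q=O(N^2)$.

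*End of the window.* Log-convexity and $\rho(t_\alpha/2)\asymp\rho(t_\alpha)$ imply $\rho_q\asymp\mu_q\asymp1/t_\alpha$ and $t|\dot\rho|\lesssim\rho$ on $[t_\alpha,Xt_\alpha]$. Since $N\asymp1$ there, (5.4) and part (a) are proved.

We record some consequences. The mean-square bound and the monotonicity of $1/\rho\asymp t/N$ give, for $1\le s\le t$,

$$1\lesssim sN(s)^2\lesssim tN(t)^2,\qquad sN(s)R(s)\lesssim tN(t)R(t),\qquad \rho\lesssim N^3.\tag{5.8}$$

From $dt/t\asymp|dg|/N$ we obtain

$$\int_s^tN\frac{dt'}{t'}\lesssim N(s)+N(t),\qquad \int_s^t\frac{\varepsilon}{N^2}\frac{dt'}{t'}\lesssim\frac{\varepsilon}{N(s)^2}+\frac{\varepsilon}{N(t)^2}.\tag{5.9}$$

The second bound requires $s$ and $t$ to be on the same side of $t_\beta$. Otherwise that integral is $O(1)$.

*The scalar equation.* Suppose $|\psi|\lesssim N^i\rho$ and $|\tilde\psi|\lesssim N^j\rho$ on $[0,t]$, with $i,j\in\{0,1\}$. Splitting at $t/2$ and using (5.4) gives the first rule below. Rescaling the integration variables by $t$ gives the second:

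$$\langle\psi,\tilde\psi\rangle=O(N^{2+i+j}),\qquad D\langle\psi,\tilde\psi\rangle=\langle\psi+D\psi,\tilde\psi\rangle+\langle\psi,\tilde\psi+D\tilde\psi\rangle.\tag{5.10}$$

Complete monotonicity gives $|D^n\rho_q(t)|\lesssim\rho_q(t/2)\lesssim\rho(t)$, and the same for $\mu_q$. Every monomial of $\Delta(\phi)-\Delta_c'y$ contains $\varepsilon$ or is at least quadratic in $x$. Applying $D$ and $D^2$ to (5.2) therefore gives $|Dy|+|D^2y|\lesssim N^2$. With (4.1),

$$\rho_q=e_q\rho+O(N\rho),\qquad \mu_q=\frac{e_q}{(1-f_q)^2}\rho+O(N\rho),\tag{5.11}$$

and $D$ of each remainder is also $O(N\rho)$. These bounds are immediate for $t\le1$. Inserting them in (5.2) and using (5.6), we find

$$(1-\lambda)g^2+\varepsilon-\langle\rho,\rho\rangle=E,\qquad |E|+|DE|\lesssim N^3.\tag{5.12}$$

### 5.2 The local exponent

**Lemma 1.** *Let $j>0$ and $h$ be $C^1$ for $t>0$, with $j$ and $jh$ bounded near $0$. Set*

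$$\mathcal J(t)=\int_0^tj,\qquad V(t)=\int_0^t[h(t)-h(s)]\,j(s)\,ds.$$

*Suppose that, for $t\ge1$,*

$$d(t)\dot h(t)+\int_0^t\mathcal K(t,s)[h(t)-h(s)]\,j(s)\,ds=S(t),$$

*where $d\ge0$, $\mathcal K>0$ and $\partial_s\mathcal K\ge0$. Then*

$$|V(t)|\le\max\Big\{\sup_{s\le1}|V(s)|,\ \sup_{1\le s\le t}\frac{|S(s)|}{\mathcal K(s,0)}\Big\},\qquad h(t)-h(s)=\Big[\frac V{\mathcal J}\Big]_s^t+\int_s^t\frac{jV}{\mathcal J^2}.\tag{5.13}$$

*Proof.* We have $\dot V=\mathcal J\dot h$, which gives the second formula. For the first, it suffices to consider a time $t>1$ at which $|V|$ reaches its maximum over $(0,t]$. Changing the sign of $h$ if necessary, take $V(t)>0$. Then $\dot h(t)\ge0$. For $0<s_0<t$, two integrations by parts give

$$\int_{s_0}^t[h(t)-h(s)]\,j\,ds=\int_{s_0}^t\Big(1-\frac{\mathcal J(s_0)}{\mathcal J(s)}\Big)\dot V\,ds=\mathcal J(s_0)\int_{s_0}^t[V(t)-V(s)]\frac{j}{\mathcal J^2}\,ds\ge0.$$

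Writing $\mathcal K(t,s)=\mathcal K(t,0)+\int_0^s\partial_{s_0}\mathcal K(t,s_0)\,ds_0$, we conclude that $S(t)\ge\mathcal K(t,0)V(t)$. ∎

We apply the lemma to $H=g/u$, which is bounded in the window. Eq. (5.12) and its derivative are

$$(1-\lambda)g^2+\langle\rho,\dot g\rangle=E-\varepsilon,\qquad(1-\lambda)gu+\langle\rho,\dot u\rangle=-\tfrac12DE.$$

Subtracting $H(t)$ times the second equation from the first eliminates $\lambda$:

$$\int_0^t\rho(t-s)[H(t)-H(s)]\,u(s)\,ds=O(N^3+\varepsilon).$$

Take $j=u$ and $\mathcal K=\rho(t-s)$. Then $\mathcal J\asymp tN$ for $t\ge1$, and $V$ is bounded on $(0,1]$. An integration by parts gives $V=\mathcal J(H-1)-tg$. Lemma 1, with (5.8) and (5.9), yields

$$|V|\lesssim tNR,\qquad |H(t)-H(s)|\lesssim R(s)+R(t),\tag{5.14}$$

where $s$ and $t$ are on the same side of $t_\beta$.

It remains to find the value of $H$ on each side. Define $t_1$ and $t_2$ by $g=\varepsilon^{1/3}$ and $g=-\varepsilon^{1/3}$. At these times $R\asymp\varepsilon^{1/3}$, which is its minimum up to a constant factor. We fix $t$ and an earlier time $s_0$ in one of three ways:

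- $t=t_1$ and $s_0=1$;
- $t=t_2$ and $g(s_0)=-\sqrt\varepsilon$;
- $\varepsilon=0$, $t$ is any large time, and $s_0=1$.

In each case $R(s_0)\asymp1$, $t/s_0$ is large, and $|H|\asymp1$ on $[s_0,t]$. Put $\nu=1/H(t)$, $g_*(s)=g(t)(s/t)^{-\nu}$ and $\rho_*=-\dot g_*$. By (5.14), $-D\ln|g|=\nu+O(R(s))$ on $[s_0,t]$. Integrating with (5.9) gives

$$\frac g{g_*}=e^{O(R(s))},\qquad\frac\rho{\rho_*}=e^{O(R(s))}\qquad(s_0\le s\le t).\tag{5.15}$$

In the second case $\nu<0$. In the others $1\lesssim tN^2\asymp t^{1-2\nu}$ with $t$ large. So $\nu\le2/3$ in all cases, and $|H(t)-1|\gtrsim1$.

Let $\psi=\rho+\rho_*$ and $\Pi(s)=\int_{t-s}^t\psi$. Then

$$\langle\rho,\rho\rangle-\langle\rho_*,\rho_*\rangle=\psi(t)\int_0^ts(\rho-\rho_*)\,ds+\int_0^t(\rho-\rho_*)[\Pi(s)-s\psi(t)]\,ds.$$

We bound three contributions, with $N$ and $R$ taken at time $t$.

- The first integral equals $\mathcal J-tg/(H-1)=V/(H-1)=O(tNR)$, and $\psi(t)\asymp N/t$.
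- For $s\le t/2$, the square bracket is $O(s^2\rho(t)/t)$. Moreover $\int_0^ts^2|\rho-\rho_*|\,ds\lesssim t^2NR$. On $[s_0,t]$ this follows from (5.15) and (5.8). The interval $[0,s_0]$ contributes $O(s_0^2N(s_0))$, which obeys the same bound because $R(s_0)\asymp1$.
- For $s\ge t/2$, we have $|\rho-\rho_*|\lesssim\rho R$. The square bracket lies between $0$ and $\Pi$, and $\int_0^t\Pi=\int_0^ts\psi\,ds\lesssim tN$.

Each contribution is therefore $O(N^2R)$. By (5.1), $\langle\rho_*,\rho_*\rangle=g^2[1-\Lambda(\nu)]$, so (5.12) gives

$$\Lambda(\nu)=\lambda+O(R).$$

The function $\Lambda$ is nonpositive on $[1/2,2/3]$. Its derivative is positive for $\nu<0$ and negative for $0<\nu<1/2$, since the digamma function is strictly increasing. Hence $\nu=a+O(R)$ when $g>0$, and $\nu=-b+O(R)$ when $g<0$. Eq. (5.14) extends these values to the whole window, which proves (4.2).

At $\varepsilon=0$, (4.2) reads $D\ln(t^ag)=O(g)$. By (5.9), $t^ag=A[1+O(g)]$ for some $A>0$. With part (a), this completes part (b).

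### 5.3 Dependence on the distance to the transition

Let $P(t)=(1-\varepsilon)F'(\phi(t))$. The linearization of (3.1) is

$$\begin{aligned}(Lw)_q&=\tau_q\dot w_q+(1+m_q(0))w_q-\mu_q*w_q-\rho_q*(Pw)_q\\&=\tau_q\dot w_q+(\Delta'(\phi)w)_q+\langle\mu_q,\dot w_q\rangle+\big\langle\rho_q,\tfrac d{dt}(Pw)_q\big\rangle.\end{aligned}$$

The convolution kernels are nonnegative, so $L$ obeys a comparison principle: if $w\ge0$ up to a time $T$ and $Lw\ge0$ afterwards, then $w$ stays nonnegative. To see this, integrate the first form with its exponential factor and iterate the resulting Volterra equation.

With $W=\varepsilon\partial_\varepsilon\phi$, we have

$$(L\mathbf u)_q=\tau_q\rho_q,\qquad LW=-\varepsilon f+O(\varepsilon N),\qquad L(x+y)=-2\varepsilon f+O(N^3).\tag{5.16}$$

The first relation is (5.3) multiplied by $t$. For the second, differentiating (3.1) gives $(LW)_q=-\varepsilon(\phi_q-\tau_q\rho_q)/(1-\varepsilon)$. For the third, (5.5) gives $\Delta'(\phi)(x+y)=2\Delta(\phi)-2\varepsilon f+O(N^3)$, while each bracket equals $-\Delta_q(\phi)+O(N^3)$ by (5.2), (5.10) and (5.11).

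For a scalar function $h$, the first relation implies

$$(L(h\mathbf u))_q=\tau_q\rho_qh+\tau_qu_q\dot h+\int_0^t[\mu_q(t-s)\rho_q(s)+\rho_q(t-s)\mu_q(s)]\,[h(t)-h(s)]\,s\,ds.\tag{5.17}$$

**Lemma 2.** *Let $T\ge2$, and let $\Sigma$ be $N$ or $\varepsilon/N^2$. Suppose that $|w|\lesssim\kappa N$ on $[T/2,T]$, that $\int_0^T|w|\lesssim\kappa TN(T)$, and that $|Lw|\lesssim N^2\Sigma$ for $t\ge T$. Then, for $t\ge T$ in the window,*

$$|w|\lesssim N\Big[\kappa+\int_{T/2}^t\Sigma\,\frac{ds}s\Big].$$

*Proof.* Multiply $w$ by a smooth cutoff equal to $0$ before $T/2$ and to $1$ after $3T/4$, and call the result $\tilde w$. For $t\ge T$, (5.8) gives

$$|L\tilde w-Lw|\lesssim\rho(t)\,\kappa TN(T)\lesssim\kappa N^2(T/t)^{1/2}.$$

Let $h=C\big[\kappa+\int_{T/2}^t(\Sigma+\kappa(T/s)^{1/2})\,ds/s\big]$ for $t\ge T/2$, and $h=C\kappa$ before. All terms of (5.17) are nonnegative. Keeping only $t/4\le s\le t/2$, we get

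$$L(h\mathbf u)\gtrsim N^2[h(t)-h(t/2)]\gtrsim CN^2[\Sigma+\kappa(T/t)^{1/2}].$$

For large $C$, the comparison principle applies to $h\mathbf u\pm\tilde w$ and gives the result. ∎

We use the lemma three times. First take $w=W$, $T=2$, $\kappa=\varepsilon$ and $\Sigma=\varepsilon/N^2$. By (5.9), $|W|\lesssim\varepsilon/N$ for $t\le t_\beta$, and $|W|\lesssim N$ in the whole window.

Next take

$$Z=W-\frac{x+y}2+\frac{\mathbf u}{2a}.$$

By (5.16), $LZ=O(N^3)$. For $t\le t_1$, the bound on $W$ and (4.2) give $Z=O(N^2)$. The lemma applies with $T=t_1$, $\kappa=\varepsilon^{1/3}$ and $\Sigma=N$. In the whole window, therefore,

$$|Z|\lesssim N(N+\varepsilon^{1/3}).\tag{5.18}$$

Finally take

$$Y=W+\gamma\mathbf u=Z+\frac{x+y}2+\frac{\mathbf u}{2b}.$$

We have $Y=O(N)$ before $t_\beta$. After $t_\beta$, (4.2) and (5.18) give $Y=O(NR)$. Since $\ln(t_2/t_\beta)\lesssim|\ln\varepsilon|$, (5.8) gives $\int_0^{t_2}|Y|\lesssim t_2N(t_2)\,\varepsilon^{1/3}|\ln\varepsilon|$. Also $LY=O(\varepsilon)$ after $t_\beta$, because $\rho\le\rho(t_\beta)\lesssim\varepsilon^{3/2}$. The lemma with $T=t_2$ and $\Sigma=\varepsilon/N^2$ yields

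$$|Y|\lesssim N\varepsilon^{1/3}|\ln\varepsilon|\qquad(t\ge t_2).\tag{5.19}$$

*Proof of (c).* For $\sqrt\varepsilon|z|\le\delta$, let $\mathcal T(\varepsilon,z)$ be the time at which $g=\sqrt\varepsilon z$. Implicit differentiation gives

$$\varepsilon\partial_\varepsilon\ln(\varepsilon^{1/2a}\mathcal T)=\frac{Z_0}{u_0},\qquad\frac{\partial\ln\mathcal T}{\partial\operatorname{arsinh}z}=-\frac Nu.\tag{5.20}$$

At fixed $z$ we have $N=\sqrt{\varepsilon(1+z^2)}$. By (5.18), the first relation can be integrated down to $\varepsilon=0$:

$$\varepsilon^{1/2a}\mathcal T(\varepsilon,z)=\mathcal T_0(z)\,e^{O(N+\varepsilon^{1/3})}.\tag{5.21}$$

By the second relation, $\ln\mathcal T_0$ is a decreasing bi-Lipschitz function of $\operatorname{arsinh}z$. We define $G$ as the inverse function of $\mathcal T_0$. Inverting (5.21) and using part (a) gives (4.3). The value $z=0$ gives the law for $t_\beta$, with $c_\beta=\mathcal T_0(0)$.

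The functions $g(\varepsilon^{-1/2a}\hat t)/\sqrt\varepsilon$ converge to $G$. Their derivatives converge too, since all higher derivatives are locally bounded. The region $s\le\vartheta t$ contributes $O(\vartheta^{1/2}N^2)$ to $\langle\rho,\rho\rangle$, by (5.4) and the Cauchy–Schwarz inequality. We may thus pass to the limit in (5.12):

$$(1-\lambda)G^2+1=\langle\dot G,\dot G\rangle.$$

By (5.1), this is (3.2).

The limit of (4.2) is $-D\ln|G|=a+O(G^{-2})$ for $G\ge1$, and $-D\ln|G|=-b+O(G^{-2})$ for $G\le-1$. Integration gives the two stated expansions, with some short-time amplitude $A'$. Now fix a level $g=\ell>0$ and let $\varepsilon\to0$ in (5.21). The critical correlator reaches this level at time $(A'/\ell)^{1/a}e^{O(\ell)}$, so $A'=A$.

For uniqueness, let $w$ be the difference of two solutions and $\bar G$ their mean. Then $w\to0$ at the origin, and $(1-\lambda)\bar Gw+\langle-\dot{\bar G},\dot w\rangle=0$. Since $\bar G\to+\infty$ at the origin, on any interval $(0,T]$ we can choose $c$ so large that

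$$(1-\lambda)\bar G(t)+\int_0^t|\dot{\bar G}(s)|(1-e^{-cs})\,ds>0.$$

By (5.1), neither of the functions $\pm e^{-ct}w$ can then have a positive maximum, so $w=0$. In particular, $G$ depends on the model only through $\lambda$ and a unit of time.

*Proof of (d).* Differentiating $g(t_\alpha)=-\delta$ gives $\varepsilon\partial_\varepsilon\ln(\varepsilon^\gamma t_\alpha)=Y_0/u_0$. Integration with (5.19) gives the law for $t_\alpha$.

For $\hat t$ in a compact set, the time $\varepsilon^{-\gamma}\hat t$ therefore lies in $[t_2,Xt_\alpha]$, if $X$ is large and $\varepsilon$ small. Moreover

$$\varepsilon\frac d{d\varepsilon}\,\phi(\varepsilon^{-\gamma}\hat t)=Y.$$

Integrating once more defines $\Phi$ and proves (4.4). Letting $\varepsilon\to0$ in (5.21) at a fixed level $g=-\ell$ gives $\hat t=(\ell/B)^{1/b}e^{O(\ell)}$. With part (a), this is the stated expansion of $\Phi_q$.

*Proof of (e).* With one driving correlator, $P_{00}=\mu_0/\rho_0$ is positive and nonincreasing. Move the term $\tau_0\rho_0h$ of (5.17) to the source. The equation for $q=0$ then has the form required by Lemma 1, with

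$$j(s)=s\mu_0(s),\qquad\mathcal K(t,s)=\frac{\mu_0(t-s)}{P_{00}(s)}+\rho_0(t-s).$$

Take first $h=Z_0/u_0$, which is bounded in the window. The source is $O(N^3)$, so $|V|\lesssim tN^2$ and $|h(t)-h(t_\beta)|\lesssim N(t)$. By (5.20), $\varepsilon\partial_\varepsilon\ln(\mathcal T/t_\beta)=O(N)$. Hence $c_\beta\mathcal T/t_\beta=\mathcal T_0(z)e^{O(N)}$, and inversion gives (4.5).

Take next $h=W_0/u_0$, which is also bounded. The source is $O(\varepsilon+\rho)$, so $|V|\lesssim1+\varepsilon/\rho$. For $t\asymp t_\alpha$ this is $O(\varepsilon t)$, and (5.13) gives $h(t)-h(t_\alpha)=O(\varepsilon)$. At fixed $t/t_\alpha$,

$$\varepsilon\frac{d\phi_0}{d\varepsilon}=u_0(t)\,[h(t)-h(t_\alpha)]=O(\varepsilon).$$

Integration gives (4.6) and completes the proof of the theorem. ∎

## 6. Critical properties

We now return to the model of ref. [3]. On its B-type line, $f_0=1-\lambda$ and $e_0=\lambda\sqrt{1-\lambda}$.

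**The error of the reduction theorem is attained.** Put $\xi_q=e_q/(1-f_q)$. Eqs. (5.2), (5.11) and (5.12) give $\Delta_q=\xi_q^2[(1-\lambda)g^2+\varepsilon]+O(N^3)$. Expanding $m_q=(\phi_q-\Delta_q)/(1-\phi_q)$, we obtain

$$\frac{(1-f_q)^2}{e_q}\,[m_q-F_q(f)]=\frac{\phi_q-f_q}{e_q}+\xi_q(\lambda g^2-\varepsilon)+O(N^3).$$

By (4.1) and $m_1=rm_0$, the left side is the same for both correlators. Hence

$$\frac{\phi_1-f_1}{e_1}-\frac{\phi_0-f_0}{e_0}=K(\varepsilon-\lambda g^2)+O(N^3),\qquad K=\xi_1-\xi_0=\frac{(r-1)e_0}{1+(r-1)f_0}.\tag{6.1}$$

The leading term has the form predicted in ref. [4], and the remainder is now controlled. This term is not affine in $g$, so no change of plateaus or amplitudes removes it. For $r\ne1$, the order $N^2$ in part (a) and in (4.5) is therefore optimal.

The fits of ref. [3] gave $(\lambda,r)=(0.69,37)$ for salol and $(0.73,10)$ for CKN, whence $K\simeq1.1$ and $K\simeq1.0$. At the plateau crossing, the leading relative violation of the reduction theorem is $K\sqrt\varepsilon$. It is already 7 to 8% at $\varepsilon=0.005$, consistent with the narrow range found there. Reducing it tenfold requires a distance a hundred times smaller.

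**The minima of the two spectra differ.** Let $\hat\phi_q(s)=s\int_0^\infty e^{-st}\phi_q\,dt$, so that the susceptibility of $\phi_q$ is $\chi_q''(\omega)=\operatorname{Im}\hat\phi_q(i\omega)$. Define

$$\hat G_\varepsilon(s)=\frac{\hat\phi_0(\varepsilon^{1/2a}s)-f_0}{e_0\sqrt\varepsilon}=\text{const}+\int\frac{s}{s+k}\,d\pi_\varepsilon(k),$$

where the measure $\pi_\varepsilon$ is positive by complete monotonicity.

For $s>0$, $\hat G_\varepsilon$ converges to the same transform $\hat G$ of $G$. Indeed, short times are controlled by (5.4), and long times by the convexity bound $|g|\lesssim\sqrt\varepsilon\,t/t_\beta$. The integral representation bounds $|\hat G_\varepsilon(s)-\hat G_\varepsilon(1)|$ by a multiple of $\hat G_\varepsilon(2)-\hat G_\varepsilon(1)$, locally uniformly off the negative axis. By Vitali's theorem, the convergence extends to that domain, with all derivatives.

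Eq. (3.1) implies the exact relation

$$\frac{\hat\phi_1}{1-\hat\phi_1}=r\,\frac{\hat\phi_0}{1-\hat\phi_0}+(\tau_1-r\tau_0)s.$$

On the $\beta$-scale the last term is $o(\varepsilon)$, since $a<1/2$. Thus $(\hat\phi_1-f_1)/e_1=\sqrt\varepsilon\,\hat G_\varepsilon-K\varepsilon\hat G_\varepsilon^2+o(\varepsilon)$. At $\omega=\varepsilon^{1/2a}\hat\omega$, it follows that

$$\frac{\chi_1''}{\chi_0''}=\frac{e_1}{e_0}\Big[1-2K\sqrt\varepsilon\,\operatorname{Re}\hat G(i\hat\omega)+o(\sqrt\varepsilon)\Big],\tag{6.2}$$

and this expansion may be differentiated in $\hat\omega$.

On compact sets of $\hat\omega>0$, the representation also gives $\operatorname{Im}\hat G(i\hat\omega)\gtrsim|\dot G(1)|$ and $\partial_{\hat\omega}\operatorname{Re}\hat G(i\hat\omega)\gtrsim\ddot G(1)$. Both lower bounds are positive, because $-\dot G$ is completely monotone and nonconstant. For $r>1$ and all small $\varepsilon>0$, the ratio (6.2) is therefore strictly decreasing on such a set. At a minimum of $\chi_0''$, the spectrum $\chi_1''$ is still decreasing. This is the counterpart, for the correlators themselves, of the splitting seen in ref. [3] for their squares.

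**The vertices must follow the transition line.** The choices of $\delta$ and $T_0$ in section 5.1 remain valid at neighboring points of the line. By compactness, all constants are uniform for $1/2\le\lambda\le\lambda_1<1$. Part (d) then gives

$$\varepsilon\asymp t_\alpha^{-1/\gamma(\lambda)}\tag{6.3}$$

near this part of the line, even along a path on which $\lambda$ drifts.

Suppose a fit with fixed microscopic times reproduces a relaxation time that is long but finite at every temperature. While the vertices lie in this neighborhood, they are on the liquid side at the distance (6.3). If $t_\alpha$ follows an Arrhenius law, that distance decreases exponentially with the inverse temperature. The approach without crossing observed in ref. [3] is thus imposed by the ideal equations, at a definite rate.

## 7. Conclusion

We have derived the liquid-side scaling laws of MCT from the overdamped equations of motion, at a generic B-type transition with any finite number of correlators. The exponents and the form of the laws are those of Götze [2]. What is new is the proof that the solutions obey them, together with uniform bounds on the errors. The numerical finding of ref. [3], obtained at one value of $\lambda$, becomes a statement about the whole B-type line: the relative error of the common $\beta$-scaling form is of order exactly $\sqrt\varepsilon$. With $F\propto\phi^{p-1}$ and $p\ge3$, the theorem also applies to the equilibrium equation of the spherical $p$-spin model [15].

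Several limitations remain. The proof uses complete monotonicity, so it does not cover the oscillatory microscopic dynamics included in the fits of ref. [3]. We have not treated the glass side, or probes whose memory kernel contains their own correlator. The constants in the bounds have not been evaluated, so the percentages in section 6 are leading-order values. Finally, we do not claim that the exponent $1/3$ in parts (c) and (d) is optimal; the formal expansion [4] suggests $1/2$.

## References

1. U. Bengtzelius, W. Götze and A. Sjölander, J. Phys. C **17**, 5915 (1984); E. Leutheusser, Phys. Rev. A **29**, 2765 (1984).
2. W. Götze, Z. Phys. B **56**, 139 (1984); **60**, 195 (1985); *Complex Dynamics of Glass-Forming Liquids* (Oxford University Press, 2009).
3. V. Krakoviack, C. Alba-Simionesco and M. Krauzman, arXiv:cond-mat/9707085 (1997).
4. T. Franosch, M. Fuchs, W. Götze, M. R. Mayr and A. P. Singh, Phys. Rev. E **55**, 7153 (1997); M. Fuchs, W. Götze and M. R. Mayr, Phys. Rev. E **58**, 3384 (1998).
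5. V. Krakoviack and C. Alba-Simionesco, J. Chem. Phys. **117**, 2161 (2002).
6. M. Sperl, arXiv:cond-mat/0511377 (2005); arXiv:cond-mat/0602571 (2006).
7. R. Haussmann, Z. Phys. B **79**, 143 (1990).
8. W. Götze and L. Sjögren, J. Math. Anal. Appl. **195**, 230 (1995).
9. T. Franosch and Th. Voigtmann, J. Stat. Phys. **109**, 237 (2002).
10. T. Franosch, arXiv:1407.8379 (2014).
11. M. Fuchs and Th. Voigtmann, arXiv:cond-mat/9904282 (1999).
12. M. Iwata and S. Sasa, arXiv:0902.1010 (2009).
13. G. Jung, Th. Voigtmann and T. Franosch, arXiv:2005.13347 (2020); Y. Kimura, arXiv:2611.35322 (2026).
14. Yu. Luchko, J. Math. Anal. Appl. **351**, 218 (2009).
15. A. Crisanti, H. Horner and H.-J. Sommers, Z. Phys. B **92**, 257 (1993).
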